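\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[itemize]{itemsep=2pt,parsep=0pt,topsep=4pt}
\setlist[enumerate]{label=\upshape(\alph*),itemsep=2pt,parsep=0pt,topsep=4pt}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CN}{\operatorname{CN}}

\title{A short proof of a quasi-polynomial $\chi$-bound\\ for $P_6$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that $\chi(G)\le\omega(G)^{4\log_2\omega(G)}$ whenever $G$ has no induced path on six vertices. A bound of this form, with $45/\log_2(4/3)\approx108.4$ in place of $4$, was recently obtained by Huang, Zhou and Zhou [A quasi-polynomial $\chi$-bound for $P_6$-free graphs, arXiv:2610.33407]. Our main step is to partition such a graph into at most $\omega(G)^7$ induced subgraphs, each with at most half its clique number.
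\end{abstract}

\section{Introduction}

We consider only finite simple graphs, and write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$. A graph is \emph{$P_t$-free} if none of its induced subgraphs is a path on $t$ vertices. A \emph{$\chi$-bound} for a class is a function $f$ such that all its members satisfy $\chi\le f(\omega)$.

The classical $\chi$-bound for $P_t$-free graphs is $(t-1)^{\omega-1}$, due to Gy\'arf\'as~\cite{gyarfas1987}. Gravier, Ho\`ang and Maffray~\cite{ghm2003} lowered the base to $t-2$, and Oum~\cite{oum2026} lowered it to $t-3$ for $t\ge5$. It has long been asked whether a polynomial suffices (see~\cite{ss2020}). For $t=5$, Scott, Seymour and Spirkl~\cite{sss2023} reached $\omega^{\log_2\omega}$ for $\omega\ge3$. Nguyen then saved a factor of order $\log\log\omega$ in the exponent~\cite{nguyen2025pairs} and later found a polynomial bound~\cite{nguyen2025p5}. For $t=6$, Huang, Zhou and Zhou~\cite{hzz2026} proved the bound $\omega^{c\log_2\omega}$ with $c=45/\log_2(4/3)$.

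We give a short proof of their theorem, with a smaller constant.

\begin{theorem}\label{thm:main}
If $G$ is a nonempty $P_6$-free graph, then $\chi(G)\le\omega(G)^{4\log_2\omega(G)}$.
\end{theorem}

The proof in~\cite{hzz2026} rests on a bound for the chromatic number of the neighborhood of a stable set \cite[Theorem~1.2]{hzz2026}, which takes three sections of structural analysis. We neither use nor reprove that bound. Instead we iterate the following statement.

\begin{theorem}\label{thm:half}
Let $w\ge3$ be an integer and let $G$ be a $P_6$-free graph with $\omega(G)\le w$. Then $V(G)$ can be partitioned into at most $w^7$ sets, each inducing a subgraph with clique number at most $w/2$.
\end{theorem}

Call a set \emph{light} if its clique number is at most $w/2$. It is enough to meet all maximal cliques with a few light sets. Either the vertices outside the large modules of $G$ already do this, or $G$ has a suitable cutset covered by three light sets. In the second case, the maximal cliques that miss the cutset can all be met inside a subgraph of smaller clique number. So each step of the induction costs only three light sets.

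Several ingredients come from earlier work. The threshold $w/2$, the search for a cheap cutset and the argument of Lemma~\ref{lem:dense} follow~\cite{sss2023}. Lemma~\ref{lem:tail} appears in the proof of \cite[Lemma~6.2]{hzz2026} and is close to the neighborhood decomposition lemma of Grzesik, Klimo\v sov\'a, Pilipczuk and Pilipczuk~\cite{gkpp2022}. Lemma~\ref{lem:cut} is a variant of \cite[Lemmas~6.3 and~6.4]{hzz2026}, with a single minimal choice in place of a walk down the modular decomposition tree. Lemma~\ref{lem:pair} replaces Nguyen's covering lemma~\cite{nguyen2025pairs}; its proof is the greedy embedding of Erd\H{o}s and Hajnal~\cite{eh1989}, applied to a submeasure as in~\cite{nguyen2025pairs}. The idea of meeting the cliques of a graph by meeting those of its modules is Oum's clique reduction~\cite{oum2026}. The new point is to choose the cutset so that neither side lies within the large modules of $G$. One cutset then suffices, whereas~\cite{hzz2026} must color the union of many.

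Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:modular} treats modules. Section~\ref{sec:cut} constructs the cutset, and Section~\ref{sec:main} proves both theorems.

\section{Preliminaries}\label{sec:prelim}

For $X\subseteq V(G)$ we abbreviate $\omega(G[X])$ to $\omega(X)$. The \emph{components} of $X$ are the vertex sets of the components of $G[X]$, and $X$ is \emph{connected} if it has exactly one. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. We write $N(v)$ for the neighborhood of $v$. Among the vertices outside $X$, those with a neighbor in $X$ form $N(X)$, those complete to $X$ form $\CN(X)$, and those in $N(X)\setminus\CN(X)$ are \emph{mixed} on $X$. A vertex mixed on a connected set is adjacent to exactly one end of some edge of that set. We write $\log$ for $\log_2$.

A \emph{module} of $G[X]$ is a set $M\subseteq X$ on which no vertex of $X\setminus M$ is mixed. Three facts are immediate from the definition. The union of two intersecting modules is a module. Two disjoint modules are complete or anticomplete. If $M$ is a module of $G[X]$, then so is every module of $G[M]$, and in particular every component of $M$.

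We quote just one result, and use it only for $\omega\le16$.

\begin{lemma}[Gy\'arf\'as~\cite{gyarfas1987}]\label{lem:gyarfas}
A nonempty $P_6$-free graph $G$ has $\chi(G)\le5^{\omega(G)-1}$.
\end{lemma}

Until Theorem~\ref{thm:half} is proved, $w\ge3$ is a fixed integer and $G$ is a $P_6$-free graph with $\omega(G)\le w$. Put $k=\lfloor w/2\rfloor+1$, so that $2\le k\le w-1$ and $2k>w$. A set is \emph{heavy} if it contains a clique of size $k$, and \emph{light} otherwise. Let $\mu(X)$ be the least number of light sets with union $X$, where $\mu(\emptyset)=0$. We use the following facts freely.
\begin{itemize}
\item The function $\mu$ is monotone and subadditive, and $X$ is heavy if and only if $\mu(X)\ge2$.
\item If $X_1,\dots,X_r$ are pairwise anticomplete, then $\mu(X_1\cup\dots\cup X_r)=\max_i\mu(X_i)$.
\item If $X$ is heavy, then $\CN(X)$ is light.
\end{itemize}

\begin{lemma}\label{lem:dense}
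Let $q\ge1$ and let $B\subseteq V(G)$ satisfy $\mu(B)>wq$. Then the vertices $v$ with $\mu(B\setminus N(v))\le q$ form a light set.
\end{lemma}

\begin{proof}
Suppose that $k$ such vertices form a clique $K$. Then $B$ is covered by the light set $\CN(K)$ and the sets $B\setminus N(v)$ with $v\in K$. So $\mu(B)\le1+kq\le wq$, a contradiction.
\end{proof}

\section{Modular sets}\label{sec:modular}

\begin{definition}
A set $Y$ is \emph{modular in $X$} if $Y\subsetneq X$ and every component of $Y$ is a module of $G[X]$.
\end{definition}

\begin{lemma}\label{lem:tail}
Let $A$ and $X$ be anticomplete sets with $A$ connected. If $v\in N(X)$ is mixed on $A$, then $X\setminus N(v)$ is modular in $X$.
\end{lemma}

\begin{proof}
Put $Y=X\setminus N(v)$. Since $v\in N(X)$, we have $Y\ne X$. Take an edge $ab$ of $A$ such that $v$ is adjacent to $b$ but not to $a$. Suppose that some $x\in X$ is mixed on a component of $Y$. Then $x\in N(v)$, and $Y$ has an edge $yz$ such that $x$ is adjacent to $y$ but not to $z$. Now $a\hbox{-}b\hbox{-}v\hbox{-}x\hbox{-}y\hbox{-}z$ is an induced $P_6$, a contradiction.
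\end{proof}

\begin{lemma}\label{lem:drop}
Let $Y$ be modular in a connected set $X$. Then $Y$ contains no maximal clique of $G[X]$. In particular, $\omega(Y)<\omega(X)$.
\end{lemma}

\begin{proof}
A nonempty clique in $Y$ lies in a component $D$ of $Y$. As $X$ is connected and $D\ne X$, some vertex of $X\setminus D$ has a neighbor in $D$. This vertex is complete to $D$, so it extends the clique.
\end{proof}

The next lemma says that, up to a light set, there is a largest modular set. The disjointness argument in its proof goes back to Gallai~\cite{gallai1967}.

\begin{lemma}\label{lem:U}
For every connected set $X$ there is a set $U(X)$, modular in $X$, such that $Y\setminus U(X)$ is light whenever $Y$ is modular in $X$.
\end{lemma}

\begin{proof}
If $X$ splits into two nonempty sets that are complete to each other, then one of them is light, and we take $U(X)$ to be the other. So assume there is no such split.

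Let $M_1,\dots,M_r$ ($r\ge0$) be the inclusion-maximal sets among the heavy modules of $G[X]$ other than $X$. Suppose that two of them, $M_i$ and $M_j$, intersect. Their union is a heavy module, so it equals $X$. A vertex of $M_i\setminus M_j$ is complete or anticomplete to $M_j$, and hence to $X\setminus M_i$. As $M_i$ is a module, all of $M_i$ is then complete or anticomplete to $X\setminus M_i$. Both are impossible.

So $M_1,\dots,M_r$ are pairwise disjoint. Being heavy modules, they are pairwise anticomplete. Their union $U(X)$ differs from $X$ because $X$ is connected, and so it is modular in $X$. If $Y$ is modular in $X$, then each heavy component of $Y$ lies in some $M_i$. Hence $Y\setminus U(X)$ is light.
\end{proof}

\section{Cutting off a heavy set}\label{sec:cut}

We first find an anticomplete pair, and then trim one side until its neighborhood is covered by three light sets.

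\begin{lemma}\label{lem:pair}
Every $W\subseteq V(G)$ with $\mu(W)>w^6+3$ contains a clique $P$ of size $k$ and a set $B$ anticomplete to $P$ with $\mu(B)>w^2$.
\end{lemma}

\begin{proof}
Suppose not. We prove the following by induction on $t\ge2$.

\smallskip\noindent($\ast$) \emph{If $A,C\subseteq W$ are disjoint, $\mu(A)\ge3$ and $\mu(C)>w^t$, then there is an induced $t$-vertex path with one end in $A$ and all other vertices in $C$.}

\smallskip\noindent For $t=2$, note that $A$ contains a clique of size $k$, which by assumption is not anticomplete to $C$. Let $t\ge3$ and $q=w^{t-1}$. By Lemma~\ref{lem:dense}, the vertices $v\in A$ with $\mu(C\setminus N(v))\le q$ form a light set. So do the vertices $v\in A$ with $\mu(C\cap N(v))\le q$: a clique $P$ of $k$ such vertices would give
\[
\mu(C\setminus N(P))>wq-kq\ge q\ge w^2,
\]
contrary to our assumption. Since $\mu(A)\ge3$, some $v\in A$ lies in neither of these light sets. Apply ($\ast$) with $t-1$ to $C\cap N(v)$ and $C\setminus N(v)$, and add $v$ at the start of the resulting path. This proves ($\ast$).

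Now partition $W$ into $\mu(W)$ light sets, let $A$ be the union of three of them, and let $C=W\setminus A$. Then $\mu(A)=3$ and $\mu(C)>w^6$, so ($\ast$) gives an induced $P_6$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $P$ be a clique of size $k$, and let $B$ be anticomplete to $P$ with $\mu(B)>w^2$. Then there is a connected set $X$, anticomplete to $P$, such that $X\cap B$ is heavy and $\mu(N(X))\le3$.
\end{lemma}

\begin{proof}
Let $Q=V(G)\setminus(P\cup N(P))$, so that $B\subseteq Q$. Choose a module $X$ of $G[Q]$ that is minimal subject to
\[
\mu(X\cap B)>w\cdot\omega(X).
\]
This is possible because $Q$ itself satisfies the inequality. Clearly $X\ne\emptyset$, so $X\cap B$ is heavy. By minimality, every module $D\ne X$ of $G[X]$ has $\mu(D\cap B)\le w\cdot\omega(D)$. If $X$ were not connected, applying this to its components would contradict the choice of $X$. So $X$ is connected. Applying it to the components of $U=U(X)$ and using Lemma~\ref{lem:drop}, we get
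\[
\mu(U\cap B)\le w\cdot\omega(U)\le w\cdot\omega(X)-w.
\]
Therefore $\mu(X\setminus U)>w$.

Let $v\in N(X)$. If $v\in Q$, then $v\in\CN(X)$ because $X$ is a module of $G[Q]$. Otherwise $v\in N(P)$, so $v$ lies in $\CN(P)$ or is mixed on $P$. If $v$ is mixed on $P$, then $X\setminus N(v)$ is modular in $X$ by Lemma~\ref{lem:tail}, and so $(X\setminus U)\setminus N(v)$ is light by Lemma~\ref{lem:U}. By Lemma~\ref{lem:dense} applied to $X\setminus U$ with $q=1$, these vertices $v$ form a light set. As $\CN(X)$ and $\CN(P)$ are also light, $\mu(N(X))\le3$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:main}

\subsection{Clique transversals}

A \emph{clique transversal} of a graph is a set of vertices that meets every nonempty maximal clique.

\begin{theorem}\label{thm:transversal}
The graph $G$ has a clique transversal $T$ with $\mu(T)\le w^6+3\,\omega(G)$.
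\end{theorem}

\begin{proof}
We use induction on $|V(G)|$, keeping $w$ fixed. The graph with no vertices is trivial. If $G$ is disconnected, take the union of the transversals of its components. So assume that $V=V(G)$ is connected, and let $U=U(V)$. By Lemma~\ref{lem:drop}, $V\setminus U$ is a clique transversal, so we may assume that $\mu(V\setminus U)>w^6+3$.

\emph{Step 1: the cutset.} Lemma~\ref{lem:pair} gives $P,B\subseteq V\setminus U$. Let $X$ be given by Lemma~\ref{lem:cut}, applied to $P$ and $B$ in the whole graph $G$, and put $S=N(X)$. Then $\mu(S)\le3$, the set $X$ is a component of $V\setminus S$ anticomplete to $P$, and both $P\setminus U$ and $X\setminus U$ are heavy.

\emph{Step 2: a modular set in each component.} Let $Z$ be a component of $V\setminus S$, and put $R=V\setminus(Z\cup N(Z))$. Then $R$ contains $P$ if $Z=X$, and contains $X$ otherwise. So $R\setminus U$ is heavy, and by Lemma~\ref{lem:U} the set $R$ is not modular in $V$. Since $R\ne V$, some vertex $v_Z$ is mixed on a component of $R$. This vertex lies in neither $R$ nor $Z$, so $v_Z\in N(Z)$. By Lemma~\ref{lem:tail}, the set $Y_Z=Z\setminus N(v_Z)$ is modular in $Z$.

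\emph{Step 3: the transversal.} Let $Y$ be the union of the sets $Y_Z$. They are pairwise anticomplete, so $\omega(Y)<\omega(G)$ by Lemma~\ref{lem:drop}. By induction, $G[Y]$ has a clique transversal $T'$ with $\mu(T')\le w^6+3\,\omega(G)-3$. It remains to check that $T=S\cup T'$ is a clique transversal of $G$.

Let $K$ be a maximal clique of $G$ that misses $S$. It lies in a component $Z$ of $V\setminus S$. By maximality, $v_Z$ is not complete to $K$, so $K$ meets a component $D$ of $Y_Z$. Since $D$ is a module of $G[Z]$, the set $K\setminus D$ is complete to $D$. Hence $K\cap D$ is a maximal clique of $G[D]$. As $D$ is a component of $Y$, it is also a maximal clique of $G[Y]$, and so it meets $T'$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Deleting a clique transversal from a nonempty graph lowers its clique number. So after $w-1$ applications of Theorem~\ref{thm:transversal}, the remaining vertices form a stable set, which is light. Hence $\mu(V(G))\le(w-1)(w^6+3w)+1\le w^7$.
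\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(x)=x^{4\log x}$, an increasing function for $x\ge1$. We show that $\chi(G)\le f(w)$ by induction on $w=\omega(G)$. For $w\le16$ we have $5^{w-1}\le f(w)$, so Lemma~\ref{lem:gyarfas} applies. Indeed, this is clear for $w\le3$, and for $4\le w\le16$ it follows from $5^6<2^{16}=f(4)$ and $5^{15}<2^{36}=f(8)$.

Let $w>16$. By Theorem~\ref{thm:half} and induction, $\chi(G)\le w^7f(w/2)$. Since $\log w>4$,
\[
\log\chi(G)\le7\log w+4(\log w-1)^2=4\log^2w-\log w+4\le\log f(w).\qedhere
\]
\end{proof}

\section*{Declaration of generative AI use}
An AI system, Claude (Anthropic), found this proof and wrote the text. Neither has been checked by a human referee or a proof assistant.

\end{document}
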